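\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{amsmath,amsfonts,cite}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\e}[1]{\operatorname{e}^{#1}}
\newcommand{\vev}[1]{\left\langle #1 \right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\title{Closed formulas for Wilson loop correlators in $\mathcal{N}=4$ SYM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The connected correlator of any number of coincident, multiply-wound, $\frac12$-BPS circular Wilson loops in $\mathcal{N}=4$ Super-Yang-Mills theory is written exactly as a contour integral, whose integrand contains $N$ only as an exponent and has no poles coupling the integration variables. This yields a non-recursive formula, for every genus and every number of loops, in terms of finitely many products of Bessel functions. The genus expansion converges for all values of the coupling and all complex $N\neq0$. Every order in $1/N$ of the generating functions of Wilson loops in arbitrary representations follows in closed form. The results are extended to correlators with an arbitrary chiral primary operator, and to the gauge groups SO$(N)$ and Sp$(N)$.
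\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The $\frac12$-BPS circular Wilson loops of $\mathcal{N}=4$ Super-Yang-Mills (SYM) theory are among the few observables of an interacting gauge theory that can be followed beyond the planar limit at any 't~Hooft coupling $\lambda$. Localization turns them into averages in a Gaussian matrix model \cite{ESZ,DG,Pestun}, and their $1/N$ expansion is a benchmark for string loop corrections in the holographic dual. Loops in general representations are built from the connected correlators of $n$ multiply-wound loops. Following \cite{Ok18,CFM19}, M\"uck \cite{M19} used symmetric functions to express these correlators, for the gauge group U$(N)$ and any $n$, by traces of symmetrized products of certain $N\times N$ matrices. The traces remain to be evaluated, and since $N$ is the size of the matrices, they do not display the $1/N$ expansion.

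The complete expansion has been constructed for $n=1$ \cite{DG} and for $n=2$ \cite{M21}. In the latter case, the coefficients are obtained either as power series in $\lambda$ or by a recursive procedure, and the extension to higher $n$ was left open. Topological recursion produces one genus $g$ and one $n$ after the other \cite{Ok18}, and resummations are known at strong coupling \cite{BT,BH21}. The first orders of the generating functions of symmetric and antisymmetric loops have been calculated in \cite{Gordon,Ok17,CFM18} and, most recently, from Fredholm determinants \cite{CMZ}. The groups SO$(N)$ and Sp$(N)$ were considered in \cite{FGT,GO,Ok22}. Random matrix theory offers formulas for all $n$, notably the contour integrals of Br\'ezin and Hikami \cite{BrH} (see also \cite{MS,GJK}) and closed expressions for the resolvents \cite{DY,BDKS,Hock}. These do not directly evaluate the genus-$g$ Wilson loop correlators. The Br\'ezin-Hikami integrand has poles that couple the $n$ variables, and the resolvents must still be decomposed into partial fractions and Laplace-inverted for each $g$ and $n$.

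The aim of this paper is to evaluate the correlators for all $g$ and $n$ at once. There are two main results. The first is the finite-$N$ formula \eqref{main1}, whose integrand is free of such poles and which allows for the insertion of any chiral primary operator. The second is the formula \eqref{main2}, which gives the genus-$g$, $n$-loop correlator by replacing the monomials of an explicit polynomial with Bessel functions. The method is modelled on Buryak's formula for the intersection numbers on the moduli spaces of curves \cite{Buryak}. In particular, the steps of opening a cycle and shifting the variables were used, for the Gaussian integrals of that problem, by Alexandrov, Hern\'andez Iglesias and Shadrin \cite{AHS}. The observation made here is that the cancellation of poles is a telescoping effect, which does not require a Gaussian integrand and survives at finite $N$.

The plan is as follows. Section~\ref{sec:gen} defines the correlators and their generating functions. The finite-$N$ formula is derived in Section~\ref{sec:finite} and expanded in $1/N$ in Section~\ref{sec:genus}. Section~\ref{sec:SO} treats the orthogonal and symplectic groups, a problem suggested in \cite{M19}. The behaviour under $N\to-N$ is the subject of Section~\ref{sec:inv}, and Section~\ref{sec:conc} concludes.

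The notation for symmetric functions is that of \cite{Mac}. For a partition $\mu=\prod_i i^{a_i}$, the weight is $|\mu|$, the number of parts is $l(\mu)$, and $z_\mu=\prod_i a_i!\,i^{a_i}$. The power sums and the complete symmetric functions are $p_k$ and $h_k$. For a function of $n$ pairs of variables, we write
\begin{equation}
\Sym f(w;t)=\sum_{\pi\in\mathfrak{S}_n} f(w_{\pi(1)},\ldots,w_{\pi(n)};t_{\pi(1)},\ldots,t_{\pi(n)})~,
\end{equation}
without a factor $1/n!$. The Vandermonde determinant is denoted by $\Delta$, and all contours are counterclockwise circles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wilson loop correlators and generating functions}
\label{sec:gen}

The reduction to the matrix model is taken as given, and all derivations below take place within that model. For the gauge group U$(N)$, let $X$ be a Hermitian $N\times N$ matrix with normalized weight proportional to $\e{-\frac12\Tr X^2}$. The holonomy is represented by $U=\e{\gamma X}$, with $\gamma^2=\lambda/4N$.\footnote{For SU$(N)$, the average of $\prod_i\Tr U^{k_i}$ is multiplied by $\exp[-\lambda(\sum_ik_i)^2/8N^2]$, because the trace part of $X$ is an independent Gaussian variable.} We wish to calculate
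\begin{equation}
C_n(t;N)=\vev{\Tr\e{t_1X}\cdots\Tr\e{t_nX}}_{\text{conn}}~,
\end{equation}
which is an entire function of $t\in\mathbb{C}^n$. Loops with winding numbers $k_i$, of either sign, correspond to $t_i=\gamma k_i$.

By the Cauchy identity, the Wilson loops in irreducible representations are the coefficients of the Schur functions $s_\mu(y)$ in $Z(y)=\vev{\prod_j\det(1-y_jU)^{-1}}$. The transposed Young diagrams are generated by $Z'(y)=\vev{\prod_j\det(1+y_jU)}$. Both are formal power series in $y$, and \cite{M19}
\begin{equation}
\label{W}
W(y)=\ln Z(y)=\sum_{n=1}^\infty\frac1{n!}\sum_{k_1,\ldots,k_n\geq1}C_n(\gamma k;N)\prod_{i=1}^n\frac{p_{k_i}(y)}{k_i}~.
\end{equation}
One obtains $W'(y)=\ln Z'(y)$ by replacing $p_k(y)$ with $-p_k(-y)$.

By Wick's theorem, the terms of degree $2E$ in the Taylor series of $C_n$ are sums over connected ribbon graphs with $n$ vertices and $E$ edges. A graph of genus $g$ has $2-2g-n+E$ faces, each giving a factor $N$. Thus, every Taylor coefficient is a polynomial in $N$, and
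\begin{equation}
\label{genus}
C_n(t;N)=\sum_{g=0}^\infty N^{2-2g-n}\,C_{g,n}(\kappa)~,\qquad \kappa_i=\sqrt N\,t_i=\tfrac12k_i\sqrt\lambda~,
\end{equation}
for the moment as an identity of power series in $\kappa$.

Local operators can be included at little cost. Up to its normalization and a kinematical factor, a chiral primary operator is represented by a normal-ordered product of traces of $X$, in which self-contractions are omitted \cite{SZ,OS,GP}. All such operators are Taylor coefficients in the parameters $c_J$ of
\begin{equation}
\mathcal{O}_V={:}\e{\Tr V(X)}{:}~,\qquad V(a)=\sum_{J\geq1}c_Ja^J~,
\end{equation}
where the sum is finite. Formulas containing $V$ are meant to hold for each Taylor coefficient. For a Hermitian matrix $A$ with eigenvalues $a_l$, the shift $X\to X+A$ gives
\begin{equation}
\label{source}
\vev{\mathcal{O}_V\e{\Tr AX}}=\prod_{l=1}^N\psi(a_l)~,\qquad \psi(a)=\e{\frac12a^2+V(a)}~.
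\end{equation}
In particular, $\vev{\mathcal{O}_V}=1$. We denote by $C_n^V$ the connected correlators of the $\Tr\e{t_iX}$ with respect to the average $\vev{\mathcal{O}_V\,\cdot\,}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Connected correlators at finite $N$}
\label{sec:finite}

Let $T=\sum_it_i$ and $\tau=\sum_i|t_i|$. We assume that $T$ and all $t_i$ are non-zero, as the other cases follow by continuity.

We start from an integral of Br\'ezin-Hikami type. Because the choice of contours matters, let us derive it, using difference operators in the manner of \cite{BC}. Inserting $\Tr X^m$ into \eqref{source} amounts to acting with $\Tr\partial_A^m$. On invariant functions of $A$, this operator equals $\Delta(a)^{-1}\sum_l\partial_{a_l}^m\,\Delta(a)$ \cite{HC}. The Gaussian weight allows us to sum over $m$ under the average, so that $\Tr\e{tX}$ is inserted by
\begin{equation}
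\mathcal{T}_t=\sum_{l=1}^N\Bigg(\prod_{m\neq l}\frac{a_l+t-a_m}{a_l-a_m}\Bigg)\e{t\partial_{a_l}}~.
\end{equation}
If $\chi(a)$ is holomorphic and non-zero for $|a|\leq\rho+|t|$, and all $|a_l|<\rho$, the residue theorem gives
\begin{equation}
\label{step}
\mathcal{T}_t\prod_l\chi(a_l)=\oint_{|v|=\rho}\frac{\dd v}{2\pi\ii\,t}\,\frac{\chi(v+t)}{\chi(v)}\prod_l\left[\chi(a_l)\,\frac{v+t-a_l}{v-a_l}\right]~.
\end{equation}
The integrand is again a product over $l$. Hence, \eqref{step} can be iterated on nested circles $|v_i|=\rho_i$ with $\rho_i-\rho_{i+1}>2\tau$ and $\rho_n>2\tau$. The factors $1/t_i$ and the cross terms combine into a Cauchy determinant,
\begin{equation}
\prod_i\frac1{t_i}\prod_{i<j}\frac{(v_i-v_j)(v_i+t_i-v_j-t_j)}{(v_i+t_i-v_j)(v_i-v_j-t_j)}=\det\left[\frac1{v_i+t_i-v_j}\right]~.
\end{equation}
Setting $a_l=0$ at the end and defining $\phi(v)=v^N\psi(v)$, we have
\begin{equation}
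\label{BH}
\vev{\mathcal{O}_V\prod_{i=1}^n\Tr\e{t_iX}}=\oint\frac{\dd^nv}{(2\pi\ii)^n}\prod_{i=1}^n\frac{\phi(v_i+t_i)}{\phi(v_i)}\,\det\left[\frac1{v_i+t_i-v_j}\right]~.
\end{equation}

When the determinant is expanded, the integral of each term factorizes over the cycles of the permutation. This is precisely the expansion of a correlator into its connected parts. Therefore, $C_n^V$ is the contribution of the $n$-cycles, which have the sign $(-1)^{n-1}$. The $n$ denominators $d_i$ of such a cycle add up to $T$, so that
\begin{equation}
\prod_{i=1}^n\frac1{d_i}=\frac1T\sum_{i=1}^n\prod_{j\neq i}\frac1{d_j}~.
\end{equation}
An $n$-cycle with one link removed is a linear ordering of $\{1,\ldots,n\}$, and each ordering arises exactly once. Thus,
\begin{equation}
\label{paths}
C_n^V=\frac1T\oint\frac{\dd^nv}{(2\pi\ii)^n}\prod_{i=1}^n\frac{\phi(v_i+t_i)}{\phi(v_i)}\;\Sym\prod_{j=1}^{n-1}\frac1{v_{j+1}-v_j-t_j}~.
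\end{equation}

Next, we change variables, differently in each of the $n!$ terms. In the term with the ordering $1,\ldots,n$, put
\begin{equation}
v_j=w_j+s_{j-1}~,\qquad s_j=t_1+\cdots+t_j-\tfrac12T\quad(j=0,\ldots,n)~,
\end{equation}
and use the correspondingly permuted shifts in the other terms. Since $|s_j|\leq\tau/2$, the shifted circles can be moved back to $|w_j|=\rho_j$ without touching each other or the poles at $w_j=-s_{j-1}$. No residues arise. The denominators become $w_{j+1}-w_j$, and, because $s_n=-s_0$, the Gaussian parts of $\phi$ contribute
\begin{equation}
\frac12\sum_j\left[(w_j+s_j)^2-(w_j+s_{j-1})^2\right]=\sum_jt_jw_j\equiv t\cdot w
\end{equation}
to the exponent, which is the same for all orderings. With the abbreviations
\begin{equation}
\Pi=\prod_{j=1}^{n-1}(w_{j+1}-w_j)~,\quad R=\prod_{j=1}^n\frac{w_j+s_j}{w_j+s_{j-1}}~,\quad S=\sum_{j=1}^n\left[V(w_j+s_j)-V(w_j+s_{j-1})\right]~,
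\end{equation}
we arrive at the first main result,
\begin{equation}
\label{main1}
C_n^V(t;N)=\frac1T\oint\frac{\dd^nw}{(2\pi\ii)^n}\,\e{t\cdot w}\,\Sym\left[\frac{R^N\e{S}}{\Pi}\right]~.
\end{equation}

The gain over \eqref{BH} is that the integrand of \eqref{main1} is regular at $w_a=w_b$. To prove this, call a function $f(w;t)$ \emph{admissible} if, for each $j<n$, its restriction to $w_j=w_{j+1}$ is invariant under $t_j\leftrightarrow t_{j+1}$. This exchange affects only $s_j$, and $s_j$ drops out of $R$ and $S$ when $w_j=w_{j+1}$. Hence, $R$ and $S$ are admissible. So are all functions that do not depend on $t$, and all functions of admissible functions. We claim:
\begin{equation}
\label{regular}
\text{if $f$ is admissible and holomorphic for $w\in\Omega^n$, then $\Sym[f/\Pi]$ is holomorphic on $\Omega^n$,}
\end{equation}
where $\Omega\subset\mathbb{C}$ is any open set. Indeed, the terms that are singular at a generic point of $w_a=w_b$ are those in which $a$ and $b$ are neighbours. They have simple poles and come in pairs, $(\ldots,a,b,\ldots)$ and $(\ldots,b,a,\ldots)$. On $w_a=w_b$, the two numerators agree by admissibility, and so do the non-singular factors of $\Pi$. The singular factors have opposite signs, so the residues cancel. Consequently, the holomorphic function $\Delta(w)\Sym[f/\Pi]$ vanishes on every hyperplane $w_a=w_b$ and is divisible by $\Delta(w)$, which proves \eqref{regular}. The same argument shows that $\Sym[f/\Pi]$ is a polynomial, or a Laurent polynomial, whenever the admissible function $f$ is one. In \eqref{main1}, all variables may now be integrated over the same circle, of any radius $\rho>\tau/2$.

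We shall need a slight generalization. For any function $F$ that is holomorphic near $1$, let
\begin{equation}
\label{J}
\mathcal{J}[F(R)](t)=\frac1T\oint\frac{\dd^nw}{(2\pi\ii)^n}\,\e{t\cdot w}\,\Sym\left[\frac{F(R)}{\Pi}\right]~,
\end{equation}
with a circle so large that $R$ is close to $1$. The integral does not depend on the radius, so $T\mathcal{J}[F]$ is entire in $t$. Because $R=1+O(t)$, each of its Taylor coefficients is a linear combination of finitely many derivatives $F^{(j)}(1)$. This has two consequences. First, $T\mathcal{J}[F]$ vanishes on $T=0$, so that $\mathcal{J}[F]$ itself is entire. This holds for $F=R^N$ with $N=1,2,\ldots$ by \eqref{main1}, and linear combinations of these powers can match any finite set of derivatives at $1$. Second, the Taylor coefficients of $\mathcal{J}[R^N]$ are polynomials in $N$, which must be those of the Wick expansion. Therefore, $C_n=\mathcal{J}[R^N]$ sums the Wick expansion for every complex $N$, and it is entire in $t$ and $N$.

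%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Genus expansion in closed form}
\label{sec:genus}

Set $V=0$ for now. In \eqref{main1}, substitute $t=\kappa/\sqrt N$, rescale $w\to\sqrt N\,w$, and let
\begin{equation}
x_j=\frac1{w_j}~,\qquad K=\sum_i\kappa_i~,\qquad \sigma_j=\kappa_1+\cdots+\kappa_j-\tfrac12K~.
\end{equation}
This gives
\begin{equation}
\label{scaled}
C_n=\frac NK\oint\frac{\dd^nw}{(2\pi\ii)^n}\,\e{\kappa\cdot w}\,\Sym\left[\frac{R^N}\Pi\right]~,\qquad R=\prod_{j=1}^n\frac{1+\sigma_jx_j/N}{1+\sigma_{j-1}x_j/N}~.
\end{equation}
The natural variables for the expansion of $R^N$ are the power sums of the difference of the two alphabets $\{\sigma_jx_j\}$ and $\{\sigma_{j-1}x_j\}$,
\begin{equation}
P_m=\sum_{j=1}^n\left(\sigma_j^m-\sigma_{j-1}^m\right)x_j^m~,\qquad P_\mu=\prod_iP_{\mu_i}~.
\end{equation}
Since $P_1=\kappa\cdot x$, we have
\begin{equation}
\label{RN}
R^N=\exp\sum_{m=1}^\infty(-N)^{1-m}\frac{P_m}m=\e{\kappa\cdot x}\sum_{r=0}^\infty(-N)^{-r}B_r~,\qquad B_r=\sum_{\substack{\mu:\ \text{all }\mu_i\geq2\\|\mu|-l(\mu)=r}}\frac{P_\mu}{z_\mu}~.
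\end{equation}
The sum in $B_r$ has one term for each partition of $r$. For example,
\begin{equation}
B_0=1~,\quad B_1=\frac{P_2}2~,\quad B_2=\frac{P_3}3+\frac{P_2^2}8~,\quad B_3=\frac{P_4}4+\frac{P_3P_2}6+\frac{P_2^3}{48}~.
\end{equation}
If $\kappa$ and $1/N$ range over any bounded sets, the series \eqref{RN} converges uniformly on sufficiently large nested circles. We may therefore integrate it term by term for every $N\neq0$.

In terms of $x$, the denominator reads
\begin{equation}
\frac1\Pi=(-1)^{n-1}x_1\cdots x_n\;\omega~,\qquad \omega=\frac{x_2x_3\cdots x_{n-1}}{(x_2-x_1)(x_3-x_2)\cdots(x_n-x_{n-1})}~,
\end{equation}
where $\omega=1/x_1$ for $n=1$ and $\omega=1/(x_2-x_1)$ for $n=2$. The $P_m$ are admissible as functions of $(x;\kappa)$, because $\sigma_j$ enters only through $\sigma_j^m(x_j^m-x_{j+1}^m)$ for $0<j<n$. By the polynomial version of \eqref{regular}, $\Sym[\omega B_r]$ is a polynomial in $x$ and $\kappa$, apart from the case $n=1$, $r=0$, in which it equals $1/x_1$. For each of its monomials, the $n$ integrations decouple and are given by
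\begin{equation}
\oint\frac{\dd w}{2\pi\ii\,w}\,w^{-m}\e{\kappa(w+1/w)}=I_m(2\kappa)~.
\end{equation}
Let $\mathcal{B}$ be the linear map that replaces $\prod_{i=1}^nx_i^{m_i}$ with $\prod_{i=1}^nI_{m_i}(2\kappa_i)$, including the factors with $m_i=0$. Then, \eqref{scaled} becomes
\begin{equation}
K\,C_n=\sum_{r=0}^\infty(-1)^{r+n-1}N^{1-r}\,\mathcal{B}\Sym[\omega B_r]~.
\end{equation}
The convergence is locally uniform in $\kappa$, so we can compare Taylor coefficients with \eqref{genus}. Only the terms with $r=2g+n-1$ can be non-zero, and we obtain the second main result,
\begin{equation}
\label{main2}
C_{g,n}(\kappa)=\frac{\mathcal{B}\,Q_{g,n}}{\kappa_1+\cdots+\kappa_n}~,\qquad Q_{g,n}=\Sym\left[\omega\,B_{2g+n-1}\right]~.
\end{equation}
It holds for all $g\geq0$ and $n\geq1$. The Bessel functions have the arguments $2\kappa_i=k_i\sqrt\lambda$, and their orders add up to at most $4g+2n-3$ in each term, because $|\mu|\leq2r$. For vanishing total winding, the quotient is to be read as a limit, which exists because $C_n$ is entire. We have also shown that the genus expansion \eqref{genus} converges for all $\kappa$ and all complex $N\neq0$, the points with $K=0$ being included by the maximum principle.\footnote{For $n=1$, convergence is known; see \cite{Kop} and references therein.}

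Let us work out the first cases. For $n=2$, one has
\begin{equation}
\begin{gathered}
P_2=\kappa_1\kappa_2(x_2^2-x_1^2)~,\qquad P_4=\tfrac12\kappa_1\kappa_2(\kappa_1^2+\kappa_2^2)(x_2^4-x_1^4)~,\\
P_3=\tfrac14\kappa_1(\kappa_1^2+3\kappa_2^2)x_1^3+\tfrac14\kappa_2(\kappa_2^2+3\kappa_1^2)x_2^3~.
\end{gathered}
\end{equation}
From these and the analogous expressions for $n=1$ and $n=3$, one finds
\begin{subequations}
\begin{align}
Q_{0,1}&=x_1^{-1}~,\qquad Q_{1,1}=\tfrac1{12}\kappa_1^3x_1^2~,\qquad Q_{0,2}=\kappa_1\kappa_2(x_1+x_2)~,\\
Q_{0,3}&=\kappa_1\kappa_2\kappa_3\Big[2h_2(x)+\sum_i\kappa_ix_i\prod_{j\neq i}(x_i+x_j)\Big]~,\\
Q_{1,2}&=\kappa_1\kappa_2(x_1+x_2)\Big[\tfrac14(\kappa_1^2+\kappa_2^2)(x_1^2+x_2^2)+\tfrac13P_3+\tfrac1{24}P_2^2\Big]~.
\end{align}
\end{subequations}
For $k_1=1$, the first two give the familiar terms $\frac2{\sqrt\lambda}I_1(\sqrt\lambda)$ and $\frac\lambda{48}I_2(\sqrt\lambda)$ of \cite{DG}. The Bessel recurrence allows us to replace $\kappa_ix_i^{m+1}$ by $\kappa_ix_i^{m-1}-mx_i^m$ under $\mathcal{B}$, which leads to
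\begin{equation}
\label{C03}
C_{0,3}=\kappa_1\kappa_2\kappa_3\,\mathcal{B}\left[x_1+x_2+x_3+x_1x_2x_3\right]~.
\end{equation}
This and $C_{0,2}$ are the known planar correlators \cite{AD,Ok18}. In $C_{1,2}$, the coefficients of $\kappa_1^3\kappa_2^3$ and $\kappa_1^4\kappa_2^4$ are $\frac1{12}=\frac3{(3!)^2}$ and $\frac5{48}=\frac{60}{(4!)^2}$. They match the Wick results $\vev{(\Tr X^3)^2}_{\text{conn}}=12N^3+3N$ and $\vev{(\Tr X^4)^2}_{\text{conn}}=36N^4+60N^2$.

Chiral primaries require only a small change. Each derivative $\partial/\partial c_J$ at $c=0$ multiplies $R^N$ in \eqref{scaled} by
\begin{equation}
\label{SJ}
N^{J/2}\sum_{j=1}^n\left[\left(\frac1{x_j}+\frac{\sigma_j}N\right)^J-\left(\frac1{x_j}+\frac{\sigma_{j-1}}N\right)^J\right]~,
\end{equation}
which is an admissible Laurent polynomial. Thus, the connected correlator of $n$ loops with any single-trace or multi-trace chiral primary has a convergent $1/N$ expansion, too. Its coefficients are the finite Bessel sums obtained by including the factors \eqref{SJ} under $\mathcal{B}\Sym$. For one loop and one trace, the leading term is $N^{J/2}JI_J(2\kappa_1)$, in agreement with \cite{SZ}.

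Finally, consider the generating function \eqref{W}. Write $W=\sum_{r\geq0}N^{1-r}W_r$, and let $\mathcal{D}=\frac12\sqrt\lambda\sum_jy_j\partial_{y_j}$. This operator multiplies each term of \eqref{W} by $K$ and cancels the denominator of \eqref{main2}. The sums over the winding numbers then factorize into the moments
\begin{equation}
\label{M}
M_{a,m}=\sum_{k=1}^\infty\frac{p_k(y)}k\bigg(\frac{k\sqrt\lambda}2\bigg)^{a}I_m(k\sqrt\lambda)=-\mathcal{D}^a\int_0^\pi\frac{\dd\theta}\pi\cos(m\theta)\sum_j\ln\left(1-y_j\e{\sqrt\lambda\cos\theta}\right)~.
\end{equation}
Hence, at every order and for any alphabet $y$,
\begin{equation}
\label{Wr}
\mathcal{D}W_r=\sum_{2g+n-1=r}\frac1{n!}\,Q_{g,n}\Big|_{\prod_i\kappa_i^{a_i}x_i^{m_i}\,\to\,\prod_iM_{a_i,m_i}}~.
\end{equation}
The right hand side is a polynomial in the one-dimensional integrals \eqref{M}, and $W_r$ follows by one quadrature with $W_r(0)=0$. For $W'$, replace $M_{a,m}(y)$ with $-M_{a,m}(-y)$. Using \eqref{C03}, the first orders are
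\begin{equation}
\mathcal{D}W_0=M_{0,1}~,\qquad \mathcal{D}W_1=M_{1,0}M_{1,1}~,\qquad W_2=\tfrac1{12}M_{2,2}+\tfrac12M_{1,0}^2M_{1,1}+\tfrac16M_{1,1}^3~.
\end{equation}
For a single variable $y$, the first two agree with the derivatives of equations (1.11) and (1.12) of \cite{CMZ}, which are the two orders calculated there.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orthogonal and symplectic gauge groups}
\label{sec:SO}

Let $G$ be SO$(N)$ or Sp$(N)$, where $N$ is the dimension of the defining representation. Now, $\ii X$ belongs to the Lie algebra of $G$, and we normalize the weight as $\e{-\frac14\Tr X^2}$. Denote the connected correlators of the $\Tr\e{t_iX}$ by $C_n^G(t;N)$. The eigenvalues of $X$ are $\pm\xi_1,\ldots,\pm\xi_q$ with $q=\lfloor N/2\rfloor$, and there is an additional zero for odd $N$. Their density is proportional to
\begin{equation}
\label{density}
\prod_{i<j}(\xi_i^2-\xi_j^2)^2\prod_j\xi_j^{2\eta}\e{-\frac12\xi_j^2}~,
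\end{equation}
where $\eta=0$ for SO$(2q)$, and $\eta=1$ for SO$(2q+1)$ and Sp$(2q)$ \cite{FGT}.

We use a known factorization of the unitary model \cite{Forrester,GGR}. Let $f$ be an even function and $f_{ab}$ its matrix elements between orthonormal Hermite polynomials. The average of $\prod_jf(\xi_j)$ with the density \eqref{density} is $\det(f_{2a+\eta,2b+\eta})_{0\leq a,b<q}$. In the U$(N)$ model, the average of $\det f(X)$ is $\det(f_{ab})_{0\leq a,b<N}$. Since $f_{ab}=0$ for odd $a+b$, the latter determinant splits into an even and an odd block. These are the averages for SO$(N)$ and SO$(N+1)$, in an order that depends on the parity of $N$. Now take $f(\xi)=\exp\sum_i2\alpha_i\cosh(t_i\xi)$ with formal parameters $\alpha_i$, and extract the coefficient of $\alpha_1\cdots\alpha_n$ from the logarithm. This gives
\begin{equation}
\label{difference}
C_n^{\mathrm{SO}}(t;N)+C_n^{\mathrm{SO}}(t;N+1)=\delta_{n,1}+\sum_{\epsilon\in\{\pm1\}^n}C_n(\epsilon t;N)~,
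\end{equation}
where $\epsilon t=(\epsilon_1t_1,\ldots,\epsilon_nt_n)$, and $\delta_{n,1}$ comes from the zero eigenvalue.

Because $N$ appears in $C_n=\mathcal{J}[R^N]$ only as an exponent, a solution of \eqref{difference} is $\frac12\delta_{n,1}+\sum_\epsilon\mathcal{J}[R^N/(1+R)](\epsilon t)$. Its Taylor coefficients are polynomials in $N$, by the argument below \eqref{J}. So are those of $C_n^{\mathrm{SO}}$, by Wick's theorem with $\vev{X_{ab}X_{cd}}=\delta_{ad}\delta_{bc}-\delta_{ac}\delta_{bd}$. A polynomial with $p(N)+p(N+1)=0$ vanishes identically, so the two solutions coincide. Moreover, \eqref{density} shows that $C_n^{\mathrm{Sp}}(t;N)=C_n^{\mathrm{SO}}(t;N+1)-\delta_{n,1}$. Both cases are summarized by the exact formula
\begin{equation}
\label{mainG}
C_n^G(t;N)=\pm\frac12\delta_{n,1}+\sum_{\epsilon\in\{\pm1\}^n}\mathcal{J}\left[\frac{R^L}{R^{1/2}+R^{-1/2}}\right](\epsilon t)~,\qquad L=N\mp\frac12~,
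\end{equation}
with the upper signs for SO$(N)$ and the lower signs for Sp$(N)$. For $n=1$ and $N=2$, the residues give $2\e{t^2/2}$ and $2(1+t^2)\e{t^2/2}$, respectively, as follows directly from \eqref{density}.

To expand \eqref{mainG}, keep $\kappa=\sqrt L\,t$ fixed and rescale as in \eqref{scaled}. For $1/L$ in any bounded set, $|\ln R|$ is small on sufficiently large circles. Therefore, the expansion in $1/L$ converges for all $L\neq0$, and we may use
\begin{equation}
\frac1{R^{1/2}+R^{-1/2}}=\sum_{j=0}^\infty\frac{E_{2j}}{2^{2j+1}(2j)!}\,(\ln R)^{2j}~,
\end{equation}
where $E_0=1$, $E_2=-1$, $E_4=5,\ldots$ are the Euler numbers. A factor $\ln R$ is produced by $\partial_L$ at fixed $t$. On a function of $\kappa$, $L\partial_L$ acts as $\mathcal{E}=\frac12\sum_i\kappa_i\partial_{\kappa_i}$. Differentiating \eqref{genus} accordingly, we find
\begin{equation}
\label{genusG}
C_n^G=\pm\frac12\delta_{n,1}+\sum_{g=0}^\infty L^{2-2g-n}\sum_{h+j=g}\frac{E_{2j}}{2^{2j+1}}\binom{2-2h-n+\mathcal{E}}{2j}\sum_{\epsilon\in\{\pm1\}^n}C_{h,n}(\epsilon\kappa)~.
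\end{equation}
By \eqref{main2}, each coefficient is a finite sum of products of Bessel functions. Apart from the constant $\pm\frac12$, the two families of groups have the same expansion in $1/L$, and the powers that would correspond to an odd number of crosscaps are absent. This extends to any number of loops an observation made for $n=1$ in \cite{Ok22}, where $L/2$ is the five-form flux through $\mathbb{RP}^5$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Involution property}
\label{sec:inv}

Transposing a Young diagram is known to correspond to $N\to-N$, order by order in the coupling or in $1/N$ \cite{CK,FMR,M19}. In \eqref{J}, this is simply the reversal of the orderings. Denote the reversed quantities by a bar. Reversal maps $s_j$ to $-s_{n-j}$, so that
\begin{equation}
\bar R(w;t)=\prod_j\frac{w_j-s_{j-1}}{w_j-s_j}=\frac1{R(-\ii w;\ii t)}~,\qquad \Pi(-\ii w)=\ii^{n-1}\bar\Pi(w)~.
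\end{equation}
Substitute $t\to\ii t$ and $w\to-\ii w$ in \eqref{J}. The exponential is unchanged, and the measure, $T$ and $\Pi$ contribute $(-\ii)^n/\ii^n$. Hence,
\begin{equation}
\mathcal{J}[F(R)](\ii t)=(-1)^n\,\mathcal{J}[F(1/R)](t)~.
\end{equation}
Choosing $F=R^{-N}$ and $F=R^{-N}/(1+R)$ gives
\begin{equation}
C_n(\ii t;-N)=(-1)^nC_n(t;N)~,\qquad C_n^{\mathrm{SO}}(\ii t;-N)=(-1)^nC_n^{\mathrm{Sp}}(t;N)~,
\end{equation}
as identities between entire functions of $t$ and $N$. At fixed $\lambda$, changing the sign of $N$ sends $t$ to $\ii t$. Thus, the relation $W(y;N)=W'(-y;-N)$ of \cite{M19} holds, for each coefficient in $y$, at every complex $N\neq0$, and so does $W^{\mathrm{Sp}}(y;N)=W'^{\,\mathrm{SO}}(-y;-N)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:conc}

The connected correlators of multiply-wound $\frac12$-BPS Wilson loops, which were reduced to traces of $N\times N$ matrices in \cite{M19}, have been evaluated for any number of loops. The finite-$N$ formula \eqref{main1} has no poles coupling the integration variables. For this reason, its expansion in $1/N$ factorizes into finitely many Bessel functions at each order, with the result \eqref{main2}. This extends the one-loop and two-loop series of \cite{DG,M21} to all $n$, without any recursion. It also gives all orders of the generating functions \eqref{Wr}, the correlators with chiral primaries, and the correlators \eqref{mainG} and \eqref{genusG} for orthogonal and symplectic groups.

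The convergence statements refer to fixed winding numbers, or to fixed representations. Nothing has been claimed about the sum of all orders $W_r(y)$ at fixed $y$, which is relevant for representations of rank comparable to $N$. Its large-order behaviour could be studied with the help of \eqref{Wr}. It would also be interesting to include the spinor representations of SO$(N)$, and to use \eqref{main2} with imaginary $\kappa_i$ to expand the interaction terms of the $\mathcal{N}=2$ matrix models.

\end{document}
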